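\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bx}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Rim}{Rim}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Homotopy types of links in complexes of weakly separated\\ and chord separated collections}
\author{Claude}
\date{Autonomous unpublished manuscript}
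\maketitle

\begin{abstract}
Oh and Speyer proved that links in the complex of weakly separated collections are connected in codimension one. We determine the homotopy type of every such link, in every positroid. Each is contractible or homotopy equivalent to a sphere, and a combinatorial rule decides which and gives the dimension. In particular, we prove the conjecture of Hess and Hirsch that the complex of weakly separated $k$-subsets of $[n]$, without its cone points, is homotopy equivalent to $S^{n-4}$. The same classification holds for chord separated sets whose sizes lie in any given interval. It follows that, whichever sets are frozen, the mutation graph is connected and its fundamental group is generated by cycles of lengths $4$, $5$ and $10$.
\end{abstract}

\section{Introduction}

Let $n\ge4$, and place the elements of $[n]=\{1,\dots,n\}$ in order around a circle. Two subsets $I$ and $J$ are \newword{separated}, written $I\parallel J$, if no cyclically ordered $p,q,r,s$ have $p,r\in I\setminus J$ and $q,s\in J\setminus I$. For sets of equal size this is the weak separation of Leclerc and Zelevinsky~\cite{LZ}. For sets of arbitrary sizes it is Galashin's chord separation~\cite{G}.

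Choose $0\le k\le l\le n$ and put
$$\V=\{I\subseteq[n] : k\le |I|\le l\}.$$
Let $\Delta$ be the simplicial complex whose faces are the pairwise separated collections in $\V$. When $k=l$, its facets are the collections of face labels of the reduced plabic graphs for the top cell of the totally nonnegative Grassmannian~\cite{OPS}. When $(k,l)=(0,n)$, they correspond to the fine zonotopal tilings of a three-dimensional cyclic zonotope~\cite{G}.

For $k=l$, Oh and Speyer~\cite{OS} showed that two facets containing a face $\B$ can be joined by mutations which never remove a member of $\B$, and that this can be done inside any positroid. This is a connectivity theorem for the link of $\B$. We find the whole homotopy type of the link, and we do not require $k=l$.

\begin{theorem}\label{thm:intro}
The link of every face of $\Delta$ is contractible or homotopy equivalent to a sphere. The same holds in the complex of weakly separated collections of any positroid.
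\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:positroid} say which links are spheres, and of what dimension. One case is of particular interest. The cyclic intervals in $\V$ are the cone points of $\Delta$, and deleting them amounts to taking their link.

\begin{theorem}\label{thm:HH}
Suppose that $k\le n-2$ and $l\ge2$. The complex obtained from $\Delta$ by deleting the cyclic intervals is homotopy equivalent to $S^{n-4}$.
\end{theorem}

For $k=l$, this was conjectured by Hess and Hirsch in a preliminary version of~\cite{HH}, and independently by Santos, Stump and Welker; see~\cite[Section~5]{SSW}. The case $k=l=2$ is the dual associahedron, and the case $k=l=3$, $n=6$ appears in~\cite[Example~8.13]{PPS}. We know of no earlier proof of the conjecture.

The closest results since~\cite{OS} do not allow an arbitrary collection to be frozen. Balitskiy and Wellman~\cite{BW} showed that short cycles generate the fundamental groups of the flip graphs of plabic graphs and of tilings of cyclic zonotopes. Olarte and Santos~\cite{OlS}, answering a question of Postnikov~\cite{P}, showed that the poset of hypersimplicial subdivisions associated with an $n$-gon is homotopy equivalent to $S^{n-4}$. The zonotopal counterpart is due to Sturmfels and Ziegler~\cite{SZ}. These posets are different spaces from the complex of Theorem~\ref{thm:HH}, and we do not use them. In Section~\ref{sec:implications} we recover the theorem of Oh and Speyer, extend it to all $k\le l$, and prove a version of the theorem of Balitskiy and Wellman with arbitrary frozen sets.

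Our proof starts from an idea of~\cite{OS}, which is to choose an edge on the boundary of a hole and examine the triangles that can be attached to it. We organize all possible attachments into a simplicial complex, show that it is contractible, and compare it with the link. The comparison is a nerve argument, of the kind applied to related complexes in~\cite{HH}.

\section{Notations}

We write $(a,b)$ for the elements met strictly between $a$ and $b$ in going around the circle from $a$ to $b$. A square bracket includes the endpoint. The empty set and the whole circle count as cyclic intervals. We shorten $S\cup\{a\}$ to $Sa$, and $S\cup\{a,b\}$ to $Sab$. Calligraphic letters denote collections of sets, and $\A\parallel\B$ means that each member of $\A$ is separated from each member of $\B$. A collection $\A$ is separated if $\A\parallel\A$.

Disjoint sets $P$ and $N$ \newword{interlace} if there are cyclically ordered $p,q,r,s$ with $p,r\in P$ and $q,s\in N$. We call $(p,q,r,s)$ a \newword{witness}. Any other element of $P\cup N$ lies between two consecutive entries of the witness, one from $P$ and one from $N$. It can be substituted for the one of its own kind, giving a new witness. We call this an \newword{exchange}.

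Taking complements in $[n]$ preserves separation and replaces $(k,l)$ by $(n-l,n-k)$. We will often use this symmetry to omit a case.

The link of a face $\B$ of $\Delta$ is denoted $\lk(\B)$. The link of a facet is $\{\emptyset\}$, which we regard as the sphere $S^{-1}$. Topological statements about a poset refer to its order complex.

\section{Boxes and positroids}

For $X\subseteq Y\subseteq[n]$, the \newword{box} $\T=\bx XY$ is the collection of all $I$ with $X\subseteq I\subseteq Y$. Its \newword{dimension} is $|Y\setminus X|$. Boxes are the tiles of~\cite{OlS}, where separation of tiles is also studied. For any $J\subseteq[n]$,
\begin{equation}\label{eq:box}
J\parallel\bx XY\quad\Longleftrightarrow\quad J\setminus X\text{ and }Y\setminus J\text{ do not interlace.}
\end{equation}
Indeed, $J\setminus I\subseteq J\setminus X$ and $I\setminus J\subseteq Y\setminus J$ for each $I\in\T$. Conversely, a witness $(p,q,r,s)$ shows that $J\nparallel X\cup\{q,s\}$.

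A member $I$ of $\T$ is a \newword{rim set} if $I\setminus X$ is a cyclic interval in the induced cyclic order on $Y\setminus X$. Otherwise it is an \newword{interior set}. By~\eqref{eq:box}, a rim set is separated from all of $\T$. For an interior set $I$ there is a witness $(p,q,r,s)$, and $I$ is not separated from $(I\setminus\{p,r\})\cup\{q,s\}$, a member of $\T$ of the same size.

Let $\Rim(\T)$ and $\Int(\T)$ be the collections of rim sets and of interior sets \emph{which belong to $\V$}. Call $\T$ \newword{active} if $|X|<l$ and $|Y|>k$. If $\Int(\T)\neq\emptyset$, then $\dim\T\ge4$, $|X|\le l-2$ and $|Y|\ge k+2$, so $\T$ is active.

An \newword{empty box} of a face $\B$ is a box $\T$ such that
$$\T\cap\B=\Rim(\T)\qquad\text{and}\qquad\Int(\T)\ne\emptyset.$$
We say that $\B$ is \newword{boxed} if every vertex of $\lk(\B)$ belongs to an empty box of $\B$. The \newword{weight} of $\B$ is
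$$w(\B)=\sum_{\T\text{ an empty box of }\B}(\dim\T-3).$$
Here is the precise form of our result.

\begin{theorem}\label{thm:main}
Let $\B$ be a face of $\Delta$. If $\B$ is boxed, then $\lk(\B)$ is homotopy equivalent to $S^{w(\B)-1}$. Otherwise $\lk(\B)$ is contractible.
\end{theorem}

For example, take $k=l=3$ and $n=6$, and let $\B_0$ consist of the six cyclic intervals. Its only empty box is $\bx\emptyset{[6]}$, and its link is homotopy equivalent to $S^2$. The face $\B_0\cup\{135\}$ has the empty boxes $\bx{1}{12356}$, $\bx{3}{12345}$ and $\bx{5}{13456}$, and its link is the boundary of an octahedron. The face $\B_0\cup\{124\}$ has no empty box, and its link is contractible.

For the rest of this section let $k=l$. We recall the setting of~\cite{OPS,OS}. Let $<_i$ be the linear order obtained by reading the circle from $i$. For $k$-element sets, write $I\le_iJ$ if this inequality holds term by term once both sets are sorted by $<_i$. A \newword{Grassmann necklace} is a cyclic sequence $\I=(I_1,\dots,I_n)$ of $k$-element sets with $I_i\setminus\{i\}\subseteq I_{i+1}$. Its \newword{positroid} $\M$ consists of the sets $J$ with $I_i\le_iJ$ for all $i$. Put
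$$\D=\{J\in\M:J\parallel\I\}.$$
Equivalently, $J\in\D$ if and only if, for all $i$, every element of $I_i\setminus J$ precedes every element of $J\setminus I_i$ in $<_i$. To see this, note that if $I_i\le_iJ$ and $J\ne I_i$, then the first element of their symmetric difference is in $I_i$ and the last is in $J$.

Let $\Delta_\M$ be the subcomplex of $\Delta$ induced on $\D$. This is the plabic complex of~\cite{OS}. The members of $\I$ are cone points of $\Delta_\M$, so a face which does not contain $\I$ has a contractible link.

\begin{theorem}\label{thm:positroid}
Let $\B\supseteq\I$ be a face of $\Delta_\M$, and let $L$ be its link in $\Delta_\M$. If every vertex of $L$ belongs to an empty box of $\B$, then $L$ is homotopy equivalent to $S^{w(\B)-1}$. Otherwise $L$ is contractible.
\end{theorem}

We will deduce this from Theorem~\ref{thm:main} and a result of Danilov, Karzanov and Koshevoy.

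\begin{proposition}[{\cite[Theorem~3]{DKK}}]\label{prop:DKK}
Suppose that $i\in I_i$ for all $i$. Every $k$-element set outside $\D$ which is separated from $\I$ is separated from all of $\D$.
\end{proposition}

\section{Zonotopal tilings}

Put $v_i=(1,i,i^2)$, and let $\pi:\RR^n\to\RR^3$ be the linear map with $\pi(e_i)=v_i$. Identify sets with vertices of $[0,1]^n$, so that a box spans a face of this cube. By the image of a box we mean the image of that face under $\pi$. A \newword{fine zonotopal tiling}, or simply a tiling, is a family of three-dimensional boxes, called tiles, whose images form a polyhedral subdivision of $Z=\pi([0,1]^n)$. The members of the tiles are the \newword{labels} of the tiling.

\begin{proposition}[{\cite[Theorem~1.2]{G}}]\label{prop:G}
The inclusion-maximal separated collections of subsets of $[n]$ are exactly the collections of labels of tilings.
\end{proposition}

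A \newword{rhombus} is a two-dimensional box $\R=\bx S{Sbd}$, together with an ordering $(b,d)$ of its two free elements. We attach to it the sets
$$E^+=(b,d)\setminus S,\qquad E^-=(d,b)\cap S,\qquad E=E^+\cup E^-,$$
and the boxes
$$\R_D=\bx{S\setminus D}{Sbd\cup D}\qquad\text{for }D\subseteq[n]\setminus\{b,d\}.$$
The three-dimensional boxes containing $\R$ are the boxes $\R_x=\R_{\{x\}}$. Swapping $b$ and $d$ replaces $E$ by its complement in $[n]\setminus\{b,d\}$. Complementation takes the data $(S,b,d)$ to $([n]\setminus Sbd,d,b)$. It interchanges $E^+$ with $E^-$ and respects the boxes $\R_D$.

\begin{lemma}\label{lem:side}
Fix a tiling, and let $\R$ be a box all of whose members are labels.
\begin{enumerate}
\item If the image of the center of $\R$ lies in the image of a tile $\T$, then $\R\subseteq\T$.
\item If $\R$ is a rhombus with $E\ne\emptyset$, then $\R_x$ is a tile for some $x\in E$.
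\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\R=\bx XY$ and $\T=\bx{X'}{Y'}$. Let $u$ be the center of $\R$, and take $u'$ in the face spanned by $\T$ with $\pi(u')=\pi(u)$. Suppose that $z=u-u'$ is nonzero. Since $\sum z_if(i)=0$ for every polynomial $f$ of degree at most two, the sequence $z$ changes sign at least three times. So there are cyclically ordered $p,q,r,s$ with $z_p,z_r>0$ and $z_q,z_s<0$. Then $p,r\in Y\setminus X'$ and $q,s\in Y'\setminus X$, and the labels $X\cup\{p,r\}$ and $X'\cup\{q,s\}$ are not separated. This contradicts Proposition~\ref{prop:G}. Hence $u=u'$, and $\R\subseteq\T$.

(2) Choose a linear functional $\lambda$ such that $\lambda(v_i)$ is zero for $i=b,d$, positive for $i\in(b,d)$ and negative for $i\in(d,b)$. The image of $\R_x$ has points where $\lambda>\lambda(\pi(u))$ if and only if $x\in E$. As $E\ne\emptyset$, there are such points of $Z$ arbitrarily near $\pi(u)$. So the image of some tile contains both $\pi(u)$ and such a point. By (1) this tile is some $\R_x$, and then $x\in E$.
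\end{proof}

The next lemma supplies our substitute for an edge on the boundary of a hole.

\begin{lemma}\label{lem:hole}
Let $\B$ be a face of $\Delta$ which is not a facet and which contains all cyclic intervals in $\V$. There is an active rhombus $\R$ with $E\neq\emptyset$ such that $\R\cap\V\subseteq\B$, while $\R_y\cap\V\not\subseteq\B$ for every $y\in E$.
\end{lemma}

\begin{proof}
Let $J$ be a vertex of $\lk(\B)$ and put $j=|J|$, so that $0<j<n$. Take a tiling whose labels include $\B\cup\{J\}$. The plane with first coordinate $j$ meets $Z$ in a polygon. This polygon is triangulated by the sections of the tiles $\bx XY$ with $|X|<j<|Y|$, and the edges are sections of rhombi with $|S|=j-1$. These rhombi are active.

Mark those of these tiles which have a member in $\V\setminus\B$. By Lemma~\ref{lem:side}(1), a tile whose triangle contains $\pi(J)$ is marked. Choose an edge on the boundary of the union of the marked triangles. Its rhombus $\R$ lies in exactly one marked tile $\R_x$, and we order $b$ and $d$ so that $x\in E$.

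If $E=[n]\setminus\{b,d\}$, then $S=(d,b)$ and the members of $\R$ are cyclic intervals. Otherwise, Lemma~\ref{lem:side}(2) with $b$ and $d$ swapped puts $\R$ in a second tile, which is unmarked. In both cases $\R\cap\V\subseteq\B$. We also have $\R_x\parallel\B$ and $\R_x\cap\V\not\subseteq\B$. By complementation we may assume $x\in E^+$.

For $y\in E^-$, the set $Sbd\setminus\{y\}$ lies in $\R_y\cap\V$. It is not separated from $Sx$, so it is not in $\B$. It remains to treat $y\in E^+\setminus\{x\}$.

\textbf{Case 1:} $j<l$. If $y\in(x,d)$ then $Sby\nparallel Sxd$, and if $y\in(b,x)$ then $Syd\nparallel Sbx$. Either way, $\R_y$ has a member of size $j+1$ which is not in $\B$.

\textbf{Case 2:} $j=l$. Now $\R_x\cap\V\subseteq\{S,Sb,Sd,Sx\}$, so $Sx\notin\B$. Replace $b$ by the last $b'\in[b,x)\setminus S$ with $Sb'\in\B$, and replace $d$ by the first $d'\in(x,d]\setminus S$ with $Sd'\in\B$. The new rhombus still has $\R\cap\V\subseteq\B$ and $x\in E^+$. By construction, $Sy\notin\B$ for all $y\in E^+$. The argument for $y\in E^-$ used only $Sx\parallel\B$, so it still applies.
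\end{proof}

\section{Three lemmas regarding boxes}

The first lemma says that separation from a box can be tested on its rim. For $k=l$ it is essentially a special case of Proposition~\ref{prop:DKK}.

\begin{lemma}\label{lem:rim}
Let $\T$ be an active box and let $J\in\V$. If $J\parallel\Rim(\T)$, then $J\in\Int(\T)$ or $J\parallel\T$. In particular, if $J\parallel\T\cap\V$, then $J\parallel\T$.
\end{lemma}

\begin{proof}
Write $\T=\bx XY$. A counterexample to the first assertion has $J\notin\T$, with $P=J\setminus X$ and $N=Y\setminus J$ interlacing. By complementation assume $J\not\subseteq Y$. After an exchange, we have a witness $(p,q,r,s)$ with $p\notin Y$. The set $K_2=Y\setminus\{r\}$ is a rim set of size at least $k$. After adjusting $q$ and $s$, we will find a rim set $K_1\subseteq K_2$ of size at most $l$ which contains both of them.

If $X\not\subseteq J$, an exchange puts $q$ or $s$ in $X$. Take $K_1=X\cup\{q,s\}$, which has size at most $|X|+1\le l$.

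If $X\subseteq J$, replace $q$ by the first element of $N$ after $p$, and $s$ by the last element of $N$ before $p$. Take $K_1=X\cup(Y\cap[s,q])$. Then $K_1\setminus J=\{q,s\}$ and $J\setminus K_1\supseteq\{p,r\}$, so $|K_1|\le|J|\le l$.

We can enlarge $K_1$ to $K_2$ through rim sets, one element at a time. Some set $K$ on the way belongs to $\V$. It contains $q$ and $s$ but neither $p$ nor $r$. So $K\nparallel J$, a contradiction.

The second assertion follows, since an interior set fails to be separated from some member of $\T$ of its own size.
\end{proof}

Let $\Delta(\T)$ be the subcomplex of $\Delta$ induced on $\Int(\T)$. The second lemma splits off an empty box as a factor of a join.

\begin{lemma}\label{lem:join}
Let $\T$ be an empty box of a face $\B$, and let $\F$ be a facet of $\Delta(\T)$. Then $\T\parallel\B$, the collection $\B'=\B\cup\F$ is a face, and
$$\lk(\B)=\Delta(\T)*\lk(\B').$$
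The empty boxes of $\B'$ are exactly the empty boxes of $\B$ other than $\T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rim}, $\B\parallel\T$, so all members of $\Int(\T)$ are vertices of $\lk(\B)$. By the same lemma, the other vertices of $\lk(\B)$ are separated from $\T$. Since $\F$ is maximal, they are exactly the vertices of $\lk(\B')$. This gives the join.

Write $\T=\bx XY$, and let $\T'=\bx{X'}{Y'}$ be an empty box of $\B$ or of $\B'$. By what we have just proved, $\T'\parallel\B$, and hence $\T'\parallel\Rim(\T)$. We claim that
\begin{equation}\label{eq:nest}
\T'\cap\Int(\T)\ne\emptyset\quad\Longrightarrow\quad\T'\subseteq\T.
\end{equation}
Let $I\in\T'\cap\Int(\T)$ and suppose $\T'\not\subseteq\T$. By complementation assume that there is $u\in Y'\setminus Y$. The sets $Iu\setminus X$ and $Y\setminus I$ interlace, and an exchange gives a witness $(u,q,r,s)$. If $|I|<l$, put $J=Iu$. If $|I|=l$, then $|I\setminus X'|\ge2$; choose $t\in I\setminus X'$ with $t\ne r$, and put $J=Iu\setminus\{t\}$. In both cases $J\in\T'\cap\V$ and $J\notin\T$, and the witness shows that $J$ is not separated from $\T$. This contradicts Lemma~\ref{lem:rim} and proves~\eqref{eq:nest}.

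Suppose that $\T'\ne\T$ is an empty box of $\B$. A set in $\T'\cap\Int(\T)$ would lie outside $\B$, and therefore in $\Int(\T')$. Applying~\eqref{eq:nest} in both directions would then give $\T'=\T$. So $\T'$ misses $\F$ and is an empty box of $\B'$.

Conversely, suppose that $\T'$ is an empty box of $\B'$. Then $\Int(\T')$ consists of vertices of $\lk(\B')$, and none of these belongs to $\T$. So $\T'\not\subseteq\T$. By~\eqref{eq:nest}, $\T'$ misses $\F$ and is an empty box of $\B$.
\end{proof}

The third lemma is the heart of the proof. Given a rhombus $\R$ and a collection $\A\parallel\R$, define a simplicial complex
$$Q(\A)=\{D\subseteq E:\R_D\parallel\A\}.$$
It records the boxes which can be attached to $\R$ on the side specified by $E$.

\begin{lemma}\label{lem:Q}
Let $\R$ be a rhombus with $E\ne\emptyset$, and let $\A$ be a separated collection of subsets of $[n]$ with $\A\parallel\R$. Then $Q(\A)$ is contractible.
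\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{$Q(\A)$ has a vertex.} The collection $\A\cup\R$ is separated, so this follows from Proposition~\ref{prop:G} and Lemma~\ref{lem:side}(2).

\smallskip
\textbf{Step 2:} \emph{$Q(\A)$ is the join of its restrictions $Q^+$ and $Q^-$ to $E^+$ and $E^-$.} Let $A\in Q^-$, $C\in Q^+$ and $J\in\A$. By~\eqref{eq:box}, we must show that
$$P=(J\setminus S)\cup(A\cap J)\qquad\text{and}\qquad N=(Sbd\setminus J)\cup(C\setminus J)$$
do not interlace. If they do, take a witness with as few entries as possible in $(A\cap J)\cup(C\setminus J)$. It has an entry $a\in A\cap J$ because $J\parallel\R_C$, and an entry $c\in C\setminus J$ because $J\parallel\R_A$. As $a\in P$ and $c\in N$, these entries are cyclically consecutive in the witness. But $a\in(d,b)$ and $c\in(b,d)$, so the arc between them contains $b$ or $d$. Both $b$ and $d$ belong to $P\cup N$. An exchange therefore replaces $a$ or $c$ by one of them, contradicting minimality.

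\smallskip
\textbf{Step 3:} \emph{Order $E^+$ from $b$ to $d$. Then $Q^+$ has the following property.}
\begin{quote}
$(\dagger)$ Suppose that $Cc$ and $Cc'$ are faces, where all elements of $C$ precede $c$, and $c$ precedes $c'$. Then $Ccc'$ is a face, or $Cx$ is a face for some $x$ strictly between $c$ and $c'$.
\end{quote}
Put $Y=Sbd\cup C$. A \emph{gap} of $J\in\A$ is a maximal cyclic interval disjoint from $J\setminus S$. By~\eqref{eq:box}, $J\parallel\bx S{Y'}$ if and only if $Y'\setminus J$ lies in a single gap of $J$.

Let $x\notin Y$. If $Y\subseteq J$, then $J\parallel\bx S{Yx}$ automatically. If $Y\not\subseteq J$, let $G_J$ be the gap containing $Y\setminus J$. Then $J\parallel\bx S{Yx}$ if and only if $x\in J\cup G_J$. In particular,
\begin{equation}\label{eq:gap}
Ycc'\setminus J\subseteq G_J\qquad\text{for all }J\in\A\text{ with }Y\not\subseteq J.
\end{equation}
Assume that $Ccc'$ is not a face. By~\eqref{eq:gap}, the obstruction is a set $J_0\in\A$ which contains $Y$, omits $c$ and $c'$, and contains some $z\in(c,c')\setminus S$.

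We find $x$ by applying Step~1 on a smaller circle. Let $W=[c,c']$, and replace all of $[n]\setminus W$ by a single point $\ast$. For $J\subseteq[n]$, define
$$J^*=\begin{cases}(J\cap W)\cup\{\ast\}&\text{if }Y\setminus W\subseteq J,\\ J\cap W&\text{otherwise.}\end{cases}$$
The collection $\A^*=\{J^*:J\in\A\}$ is separated. Indeed, if $\ast\in J_1^*\setminus J_2^*$, then some element of $Y\setminus W$ lies in $J_1\setminus J_2$, and it can take the place of $\ast$ in a witness.

We have $Y^*=(S\cap W)\cup\{\ast\}$, and so $J^*\setminus Y^*=(J\setminus S)\cap W$. We check that every $J^*\in\A^*$ is separated from the rhombus $\R^*=\bx{Y^*}{Y^*cc'}$. If $Y\subseteq J$, then $Y^*cc'\setminus J^*\subseteq\{c,c'\}$, and this cannot interlace a subset of $W$. If $Y\not\subseteq J$, a witness would lift to a witness for $J\setminus S$ and $Ycc'\setminus J$, contrary to~\eqref{eq:gap}.

Step~1 now gives $x\in((c,c')\setminus S)\cup\{\ast\}$ with $\R^*_x\parallel\A^*$. We cannot have $x=\ast$, because the witness $(\ast,c,z,c')$ shows that $J_0^*$ is not separated from $\R^*_\ast$. So $x\in(c,c')\setminus S$.

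To see that $Cx$ is a face, take $J\in\A$ with $Y\not\subseteq J$ and $x\notin J$. We must show $x\in G_J$. Choose $y\in Y^*\setminus J^*$. Since $J^*\parallel\R^*_x$, some arc of the small circle joins $x$ to $y$ and avoids $(J\setminus S)\cap W$. Follow this arc from $x$ until it first reaches an element $t\in\{c,c',y\}$. The part traversed lies in $W$, so it is an arc of $[n]$ which avoids $J\setminus S$. Also $t\in Ycc'\setminus J$, so $t\in G_J$ by~\eqref{eq:gap}. Hence $x\in G_J$, proving $(\dagger)$.

\smallskip
\textbf{Step 4:} \emph{A complex which has a vertex and satisfies $(\dagger)$ is contractible.} We induct on the number of vertices, the case of one vertex being clear. Let $c$ and $c'$ be the first two vertices. By $(\dagger)$ with $C=\emptyset$, they form an edge. So the deletion and the link of $c$ each have a vertex. Both inherit $(\dagger)$, because $c$ comes first, and so both are contractible. The complex is obtained from the deletion by attaching a cone over the link, and is therefore contractible.

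\smallskip
Thus $Q^+$ is contractible or equal to $\{\emptyset\}$. By complementation, so is $Q^-$. Step~1 shows that at least one of them is contractible, and Step~2 finishes the proof.
\end{proof}

When $k=l$, we only need this lemma for collections of sets of size $|S|+1$. No such set contains $Sbd$, and the description by gaps then shows that $Q^+$, $Q^-$ and $Q(\A)$ are simplices. So in that case the passage to a smaller circle is unnecessary.

\section{Main result}

We use the following form of the nerve theorem, due to Quillen~\cite[Corollary~1.8]{Q}; see also~\cite[Section~10]{Bj}. Let $P_1$ and $P_2$ be finite posets, and let $U$ be an order ideal of $P_1\times P_2$. Suppose that $\{y:(x,y)\in U\}$ is contractible for every $x\in P_1$, and that $\{x:(x,y)\in U\}$ is contractible for every $y\in P_2$. Then $P_1$ and $P_2$ are homotopy equivalent.

\begin{proposition}\label{prop:nerve}
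Let $\B$ be a face of $\Delta$, and let $\R$ be an active rhombus with $E\ne\emptyset$ and $\R\cap\V\subseteq\B$. Let $Q'$ be a subcomplex of $Q(\B)$ such that
\begin{enumerate}
\item $Q(\B\cup\{J\})\subseteq Q'$ for every vertex $J$ of $\lk(\B)$, and
\item $\Rim(\R_D)\not\subseteq\B$ for every nonempty $D\in Q'$.
\end{enumerate}
Then $\lk(\B)$ is homotopy equivalent to $Q'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rim}, every face containing $\B$ is separated from $\R$, so the complexes in the statement are defined. Let $P_1$ and $P_2$ be the posets of nonempty faces of $\lk(\B)$ and $Q'$. The pairs $(\A,D)$ with $\A\parallel\R_D$ form an order ideal of $P_1\times P_2$.

Fix $\A$. By (1), the sets $D$ paired with it are the nonempty faces of $Q(\B\cup\A)$. This complex is contractible by Lemma~\ref{lem:Q}.

Fix $D$. The collections $\A$ paired with it are the nonempty faces of the subcomplex of $\lk(\B)$ induced on the vertices separated from $\R_D$. By (2), there is $I\in\Rim(\R_D)\setminus\B$. It is separated from $\B$ because $D\in Q(\B)$, and from $\R_D$ because it is a rim set. So it is a vertex of this subcomplex. Since $I\in\R_D$, it is separated from all the other vertices, and the subcomplex is a cone.
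\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HH}]
Let $\B$ consist of the cyclic intervals in $\V$, so that the complex in question is $\lk(\B)$. Choose $j$ with $k\le j\le l$ and $2\le j\le n-2$. Take the rhombus with $d=1$, $S=\{2,\dots,j\}$ and $b=j+1$. It is active, its members are cyclic intervals, and $E=[n]\setminus\{b,d\}$. Cyclic intervals are separated from every set, so $Q(\B)$ is the full simplex on $E$. Let $Q'$ be its boundary, a sphere of dimension $n-4$. We check the conditions of Proposition~\ref{prop:nerve}.

Every vertex of $\lk(\B)$ is an interior set of $\R_E=\bx\emptyset{[n]}$, and is therefore not separated from $\R_E$. This gives (1).

For (2), call two $j$-element sets adjacent if they share $j-1$ elements. Because $2\le j\le n-2$, the graph induced on the cyclic intervals of size $j$ is an $n$-cycle. If $D$ is a nonempty proper subset of $E$, the rim sets of $\R_D$ of size $j$ are the vertices of a cycle of length $|D|+2$, where $3\le|D|+2<n$. So they cannot all be cyclic intervals of $[n]$.
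\end{proof}

Let $\T=\bx XY$ be any box with $\Int(\T)\ne\emptyset$. Removing $X$ from each vertex identifies $\Delta(\T)$ with a complex of the kind in Theorem~\ref{thm:HH}, on the ground set $Y\setminus X$. Hence
\begin{equation}\label{eq:sphere}
\Delta(\T)\simeq S^{\dim\T-4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on the number of empty boxes of $\B$.

\textbf{Case 1:} $\B$ has no empty box. If $\B$ is a facet, then it is boxed of weight $0$ and its link is $S^{-1}$. Otherwise $\B$ is not boxed, and we must show that its link is contractible. If $\B$ omits a cyclic interval in $\V$, that interval is a cone point of the link. So we may assume that Lemma~\ref{lem:hole} applies. Let $\R$ be the rhombus it provides.

Let $D\in Q(\B)$ be nonempty, and suppose that $\Rim(\R_D)\subseteq\B$. By the choice of $\R$ we have $\R_D\cap\V\not\subseteq\B$, so $\Int(\R_D)\ne\emptyset$. No member of $\B$ is an interior set of $\R_D$, since $\B\parallel\R_D$. Thus $\R_D$ is an empty box of $\B$, a contradiction. Proposition~\ref{prop:nerve} therefore applies with $Q'=Q(\B)$, and $Q(\B)$ is contractible by Lemma~\ref{lem:Q}.

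\textbf{Case 2:} $\B$ has an empty box $\T$. Form $\B'$ as in Lemma~\ref{lem:join}. By that lemma, $\B'$ has one empty box fewer, it is boxed if and only if $\B$ is, and $w(\B)=w(\B')+\dim\T-3$. By~\eqref{eq:sphere},
$$\lk(\B)\simeq S^{\dim\T-4}*\lk(\B').$$
By induction, this is homotopy equivalent to $S^{w(\B)-1}$ when $\B$ is boxed, and is contractible when it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positroid}]
An element $i\notin I_i$ belongs to no member of $\M$, and hence to no member of an empty box of $\B$. Delete all such elements from the ground set. If fewer than four remain, then $\Delta_\M$ is a simplex, there are no empty boxes, and the result is clear.

Otherwise, let $\F$ be a maximal separated subcollection of $\{J\in\V\setminus\D:J\parallel\I\}$. By Proposition~\ref{prop:DKK} and the maximality of $\F$, the collection $\B\cup\F$ is a face of $\Delta$, and
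\begin{equation}\label{eq:fill}
L=\lk(\B\cup\F).
\end{equation}
By Theorem~\ref{thm:main}, it suffices to show that $\B$ and $\B\cup\F$ have the same empty boxes. Let $\T=\bx XY$ be an empty box of either. In the first case $\Rim(\T)\subseteq\D$. In the second, $\Int(\T)$ consists of vertices of $L$, so $\Int(\T)\subseteq\D$. Both $\Rim(\T)$ and $\Int(\T)$ are nonempty and stable under cyclic rotation of $Y\setminus X$. So there is $K\in\T\cap\V$ all of whose rotations lie in $\D$.

Suppose that $\T\cap\V\not\subseteq\D$. Then, for some $i$, there are $q\in Y\setminus I_i$ and $p\in I_i\setminus X$ with $q<_ip$. Choose them as close together as possible in $<_i$. Every element of $Y\setminus X$ belongs to $Y\setminus I_i$ or to $I_i\setminus X$, so none lies strictly between $q$ and $p$. Since $X\ne K\ne Y$, some rotation of $K$ contains $q$ and omits $p$. That rotation is not in $\D$, a contradiction. Hence $\T$ misses $\F$, and is an empty box of both collections.
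\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:positroid} together give Theorem~\ref{thm:intro}.

\section{Implications of the main result}\label{sec:implications}

We state the consequences for $\Delta$. By~\eqref{eq:fill}, they also apply to weakly separated collections inside any positroid. Let $P(\B)$ be the poset of boxed faces containing $\B$, ordered by inclusion.

\begin{corollary}\label{cor:poset}
For every face $\B$, the poset $P(\B)$ is contractible, and $P(\B)\setminus\{\B\}$ is homotopy equivalent to $\lk(\B)$.
\end{corollary}

\begin{proof}
The poset of all faces containing $\B$ has a least element, so it is contractible. Remove the faces which are not boxed, in order of increasing size. When $\A$ is removed, the elements above it form the poset of nonempty faces of $\lk(\A)$, which is contractible by Theorem~\ref{thm:main}. The link of $\A$ in the order complex is thus a join with a contractible factor, and removing $\A$ preserves the homotopy type. For the second assertion, start instead from the faces which strictly contain $\B$.
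\end{proof}

Two facets differ by a \newword{mutation} if one is obtained from the other by replacing $Hac$ with $Hbd$, where $a,b,c,d\notin H$ are cyclically ordered and both facets contain $\Rim\bx H{Habcd}$. For $k=l$ this is the mutation of~\cite{OS}, that is, the square move of plabic graphs. Let $G(\B)$ be the graph whose vertices are the facets containing $\B$ and whose edges are the mutations between them.

\begin{corollary}\label{cor:graph}
For every face $\B$, the graph $G(\B)$ is connected. If $\A$ is boxed of weight $2$, then $G(\A)$ is a cycle of length $4$, $5$ or $10$, and length $10$ does not occur when $k=l$. Attaching a disc to $G(\B)$ along each of these cycles with $\A\supseteq\B$ gives a simply connected complex.
\end{corollary}

\begin{proof}
The boxed faces of weight $0$ are the facets. A boxed face of weight $1$ has a single empty box, of dimension $4$. It therefore lies in exactly two facets, and they differ by a mutation. Conversely, if two facets differ by replacing one set, the link of their intersection is disconnected. By Theorem~\ref{thm:main}, the intersection is boxed of weight $1$.

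Let $\A$ be boxed of weight $2$. If it has two empty boxes of dimension $4$, then $\lk(\A)$ and $G(\A)$ are $4$-cycles. Otherwise it has one empty box $\bx XY$, of dimension $5$. The interior sets are the sets $X\cup C$ and $Y\setminus C$, where $C$ is a diagonal of the pentagon $Y\setminus X$. If only one of these two sizes occurs in $\V$, then $\lk(\A)$ and $G(\A)$ are $5$-cycles. If both occur, note that $X\cup C\nparallel Y\setminus C'$ exactly when $C=C'$. The facets then correspond to the ten ordered pairs of triangulations of the pentagon with no common diagonal, and $G(\A)$ is a $10$-cycle.

In each case $\lk(\A)$ has no cone point. So a face strictly containing $\A$ has as its graph a proper subgraph of $G(\A)$, and cannot be boxed of weight $2$. It follows that the elements of $P(\B)$ of weight at most $2$ form, in reverse order, the poset of cells of the complex in the statement.

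Now start from the contractible poset $P(\B)$ and remove its elements of weight at least $3$, in order of increasing size. When $\A$ is removed, its link in the order complex is a join with the factor $P(\A)\setminus\{\A\}\simeq S^{w(\A)-1}$. This link is connected and simply connected. By van Kampen's theorem, the order complex stays connected and simply connected at each step. So the complex in the statement has both properties, and its $1$-skeleton $G(\B)$ is connected.
\end{proof}

For $k=l$, the first sentence of Corollary~\ref{cor:graph} is the main theorem of~\cite{OS}. The cycles of lengths $4$, $5$ and $10$ are those found in~\cite{BW} in the unfrozen setting.

Finally, when $k=l$, the proof above shows that a boxed face of weight at most $2$ has a link of dimension at most $1$. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
In the plabic complex of any positroid, every link of dimension at least $2$ is simply connected.
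\end{corollary}

The corresponding statement one degree higher is false. For $k=l=3$ and $n=6$, the link of the cyclic intervals has dimension $3$ and is homotopy equivalent to $S^2$.

\end{document}
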